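\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{example}{Example}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\StatPic}{\operatorname{StatPic}}
\newcommand{\OutPoiss}{\operatorname{OutPoiss}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}

\begin{document}

\title[Picard groups via covering spaces]{Picard groups of topologically stable Poisson structures via covering spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Radko and Shlyakhtenko that the Picard group of a Poisson structure with linear degeneracies on a closed oriented surface is a mapping class group. A covering space argument and the implicit function theorem reduce it to the Dehn--Nielsen--Baer theorem. We also show that the outer Poisson automorphisms form a subgroup of index at most two, and that index two does occur.
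\end{abstract}

\maketitle

\section{Introduction}

Like an associative algebra, an integrable Poisson manifold $P$ has a group of invertible bimodules. The bimodules are the Morita self-equivalences of Xu \cite{Xu}, and the group is the \emph{Picard group} $\Pic(P)$ of Bursztyn and Weinstein \cite{BW}. Radko and Shlyakhtenko \cite{RS} computed it for \emph{topologically stable structures} (TSS), that is, for Poisson structures on a closed connected oriented surface which vanish transversally. The purpose of this paper is to give a simpler proof of their theorem.

Let $\pi$ be a TSS on $P$, let $Z=T_1\cup\dots\cup T_n$ be its zero curves, and let $\xi$ be the restriction of a modular vector field to $Z$. Write $D(\pi)$ for the group of diffeomorphisms of $P$ preserving $Z$ and $\xi$. Write $D_0(\pi)$ for the subgroup acting trivially on the leaf space, i.e., fixing each point of $Z$ and mapping each component of $P\setminus Z$ to itself. The theorem \cite[Theorem 4]{RS} states that
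\begin{equation}\label{eq:main}
\Pic(P)\;\cong\;\M(P,\pi):=D(\pi)/\text{isotopy by elements of }D_0(\pi).
\end{equation}
We prove this for every TSS with $Z\neq\emptyset$. The proof also covers $Z=\emptyset$, except for the symplectic sphere, where \eqref{eq:main} is false.

The proof in \cite{RS} starts from the description of the Picard group of a symplectic leaf by outer automorphisms of its fundamental group. It then computes a group of bimodules with boundary trivializations by keeping track of Dehn twists. Trivializations near $Z$ are obtained from the Picard group of the affine plane, a lift of the modular flow, and an estimate on cotangent paths. Moser's argument is used throughout. Villatoro \cite{Vi} later computed the Picard groups of stable $b$-symplectic manifolds of any dimension in terms of decorated graphs, by classifying groupoids over the affine plane and cylinder and gluing bimodules. Our proof of \eqref{eq:main} needs none of these steps. Its topological input is the Dehn--Nielsen--Baer theorem, as in \cite{RS}, which we use in its form relative to the boundary.

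Several ingredients are borrowed. Bimodules built from gauge transformations are due to Bursztyn and Radko \cite{BR}. Bursztyn and Fernandes \cite{BF} showed that these, combined with diffeomorphisms, give exactly the bimodules with a bisection. Lemma \ref{lem:twist} is a special case of these results, and we prove it directly. Bimodules over symplectic manifolds are described by covering spaces in \cite{Xu,BW}. The functions $u,v$ of Lemma \ref{lem:local} appear for the affine plane in \cite[Proposition 3]{RS}, and they are blow-up coordinates of the kind used by Gualtieri and Li \cite{GL}.

Two statements accompanying \eqref{eq:main} in \cite{RS} need to be amended: the semidirect product formula \cite[(2)]{RS}, and the equality of $\Pic(P)$ with the group $\OutPoiss(P)$ of outer Poisson automorphisms. Corollaries \ref{cor:sequence} and \ref{cor:poisson} give corrected versions, and Examples \ref{ex:torus} and \ref{ex:sphere} show that the corrections are necessary.

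Here is the plan of the proof. By Lemma \ref{lem:twist}, it suffices to find out which diffeomorphisms $\varphi$ have a graph that lifts to a given bimodule $X$ under the map $(s,t):X\to P\times P$.
\begin{enumerate}
\item Over an open leaf, $(s,t)$ is a covering. We extend this covering to the \emph{closure} of the leaf. The graphs that lift, with the natural boundary values, form one homotopy class relative to the boundary (Lemma \ref{lem:class}).
\item At a point of $Z$, the germ of such a graph has exactly one smooth lift to $X$ (Lemma \ref{lem:local}). So the zero set imposes no further condition.
\end{enumerate}
By the Dehn--Nielsen--Baer theorem, each class in the first step contains exactly one isotopy class of diffeomorphisms. This gives \eqref{eq:main}.

\section{Preliminaries on TSS and their bimodules}

\subsection{Topologically stable structures.}

The symplectic leaves of $\pi$ are the points of $Z$ and the components of $P\setminus Z$, which we call \emph{open leaves}. Since $P$ is oriented and $\pi$ changes sign across $Z$, the two sides of a zero curve lie in different open leaves. Thus the closure $\bar L$ of an open leaf $L$ is a compact surface with interior $L$ and boundary in $Z$. Let $\omega=\pi^{-1}$ be the symplectic form on $P\setminus Z$.

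In local coordinates with $Z=\{x=0\}$ and $\pi=f\,\partial_x\wedge\partial_y$, we have $\xi=(\partial_xf)\,\partial_y$ along $Z$. This expression is independent of the coordinates. (The sign convention for $\xi$ plays no role.)

\begin{lem}\label{lem:B}
Let $\varphi$ be a diffeomorphism of $P$ preserving $Z$. Then $\varphi^*\omega=J\omega$ for a smooth nowhere zero function $J$ on $P$, and the following are equivalent: $\varphi\in D(\pi)$; $J|_Z=1$; the form $B_\varphi=\varphi^*\omega-\omega$ extends smoothly to $P$.
\end{lem}

\begin{proof}
Both $\pi$ and $\varphi^*\pi$ vanish exactly on $Z$ and to first order, so $\varphi^*\pi=\pi/J$ with $J$ as stated. The local formula for $\xi$ gives $\varphi^*\xi=\xi/J$. Finally, $B_\varphi=(J-1)\omega$.
\end{proof}

\subsection{Bimodules.}

By a \emph{bimodule} we always mean a Morita self-equivalence of $P$. This is a symplectic $4$-manifold $(X,\Omega)$ with surjective submersions $s,t:X\to P$, where $s$ is a complete Poisson map and $t$ is a complete anti-Poisson map. The fibers of $s$ and $t$ are required to be connected, simply connected, and symplectically orthogonal to each other. We only need the fibers, and not $X$ itself, to be Hausdorff. An isomorphism is a symplectomorphism commuting with $s$ and $t$.

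Let $\Gamma$ be the source simply connected symplectic groupoid of $P$. Over an open leaf it is the fundamental groupoid. The group $\Pic(P)$ consists of the isomorphism classes of bimodules, with unit $\Gamma$ and product $X\otimes_PX'=(X\times_PX')/\Gamma$.

We use three basic properties of Morita equivalences, valid over any compact integrable Poisson manifold (see \cite{Xu,BW} and \cite[\S2]{BF}).
\begin{itemize}
\item[(M1)] $\Gamma$ has commuting left and right actions on $X$. The left action is principal with quotient map $t$, and the right action is principal with quotient map $s$. In our convention $g\cdot w$ is defined when $t(g)=s(w)$.
\item[(M2)] For a $1$-form $\alpha$ on $P$, the vector field $\Omega$-dual to $t^*\alpha$ is complete, tangent to the $s$-fibers, and $t$-related to $\pi^\sharp\alpha$ (up to a sign fixed by conventions).
\item[(M3)] There is a permutation $h$ of the leaves with $s^{-1}(L)=t^{-1}(h(L))$ for every leaf $L$.
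\end{itemize}
Since $s$ and $t$ are submersions, $h$ preserves the dimension of leaves. Hence
\[
W:=s^{-1}(Z)=t^{-1}(Z),\qquad t=h\circ s\ \text{ on }W,
\]
and local sections of $s$ and $t$ show that $h|_Z$ is a diffeomorphism. Off $W$, (M2) shows that $dt$ maps $\ker ds$ isomorphically onto $TP$. There the Poisson map $(s,t):X\to P\times P^{\mathrm{op}}$ is therefore a local diffeomorphism, and
\begin{equation}\label{eq:Omega}
\Omega=s^*\omega-t^*\omega\qquad\text{on the dense open set }X\setminus W.
\end{equation}

\subsection{Bisections.}

Let $\varphi$ be a diffeomorphism of $P$. A \emph{bisection of $X$ covering $\varphi$} is a smooth map $\sigma:P\to X$ with $s\sigma=\id$ and $t\sigma=\varphi$. It is not required to be Lagrangian. For $\varphi\in D(\pi)$, let $\Gamma_\varphi$ be the manifold $\Gamma$ with the maps $s$, $\varphi t$ and the closed form $\Omega_\varphi=\Omega-t^*B_\varphi$.

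\begin{lem}\label{lem:twist}
\leavevmode
\begin{enumerate}
\item $\Gamma_\varphi$ is a bimodule for every $\varphi\in D(\pi)$.
\item A bimodule $X$ has a bisection covering a diffeomorphism $\varphi$ if and only if $\varphi\in D(\pi)$ and $X\cong\Gamma_\varphi$.
\item $\Gamma_\varphi\otimes_P\Gamma_\psi\cong\Gamma_{\psi\varphi}$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Off $W$ we have
\[
\Omega_\varphi=s^*\omega-(\varphi t)^*\omega=s^*\omega-t^*(J\omega).
\]
The following consequences of this formula hold on all of $\Gamma$ by continuity. First, $\Omega_\varphi^2=(J\circ t)\,\Omega^2$, so $\Omega_\varphi$ is symplectic. Next, $s$ is Poisson, $\varphi t$ is anti-Poisson, and their fibers are orthogonal. Finally, the $\Omega_\varphi$-duals of $s^*\alpha$ and $t^*\alpha$ are the $\Omega$-duals of $s^*\alpha$ and $t^*(\alpha/J)$, so both maps are complete.

(2) The unit section is a bisection of $\Gamma_\varphi$ covering $\varphi$. Conversely, let $\sigma$ be a bisection of $X$ covering $\varphi$. Then $\varphi^{-1}(Z)=\sigma^{-1}(W)=Z$. By \eqref{eq:Omega}, $B_\varphi=-\sigma^*\Omega$ is smooth, so $\varphi\in D(\pi)$. Since $\sigma(P)$ is a cross-section of $t$, (M1) shows that
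\[
\Gamma_\varphi\to X,\qquad g\mapsto g\cdot\sigma(t(g)),
\]
is a diffeomorphism. It carries $(s,\varphi t)$ to $(s,t)$, so it is symplectic by \eqref{eq:Omega} and continuity.

(3) If $\sigma$ and $\sigma'$ cover $\varphi$ and $\psi$, then $p\mapsto[\sigma(p),\sigma'(\varphi(p))]$ is a bisection of the tensor product covering $\psi\varphi$. Apply (2).
\end{proof}

\section{Mapping class groups}

We recall the classical theorem of Dehn, Nielsen and Baer, in its form relative to the boundary.

\begin{thm}\label{thm:DNB}
Let $S,S'$ be compact connected orientable surfaces, possibly with boundary, other than the sphere.
\begin{enumerate}
\item A homotopy equivalence $S\to S'$ which restricts to a diffeomorphism $\partial S\to\partial S'$ is homotopic rel $\partial S$ to a diffeomorphism.
\item A diffeomorphism of $S$ which is homotopic to the identity rel $\partial S$ is smoothly isotopic to the identity rel $\partial S$.
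\end{enumerate}
\end{thm}

See \cite[Theorem 13.1]{He} for (1), \cite{Ep} and \cite[\S\S1.4, 2.1]{FM} for (2), and \cite{Bo} for proofs in the smooth category. For the disc, the annulus and the torus, see also \cite[\S2.2]{FM} and \cite{Sm}.

For an open leaf $L$, let $\M(L)$ be the group of diffeomorphisms of $\bar L$ that are the identity near $\partial\bar L$, modulo isotopies of the same kind.

\begin{rem}\label{rem:collars}
Uniqueness of collars and tubular neighborhoods \cite[Chapters 4 and 8]{Hi} lets us pass between $P$ and the surfaces $\bar L$ in the usual way.
\begin{itemize}
\item[(a)] A homeomorphism of $P$ which maps each $\bar L$ diffeomorphically onto the closure of an open leaf becomes a diffeomorphism of $P$ after an isotopy rel boundary on each $\bar L$.
\item[(b)] An element of $D_0(\pi)$ is isotopic in $D_0(\pi)$ to one which is the identity near $Z$. An isotopy rel $\partial\bar L$ between diffeomorphisms that are the identity near $\partial\bar L$ can be taken to be the identity near $\partial\bar L$.
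\end{itemize}
By (b), $\pi_0(D_0(\pi))=\prod_L\M(L)$. Moreover, an element of $D_0(\pi)$ is isotopic to the identity in $D_0(\pi)$ if and only if its restriction to each $\bar L$ is isotopic to the identity rel $\partial\bar L$.
\end{rem}

\section{Open symplectic leaves}

From now on, $P$ is not a symplectic sphere. The closure of each open leaf then has a contractible universal cover.

Fix a bimodule $X$ and an open leaf $L$. Put $L'=h(L)$, $S=\bar L$ and $S'=\bar{L'}$.

\subsection{The covering associated to a leaf.}

The map
\[
(s,t):s^{-1}(L)\to L\times L'
\]
is a covering. Indeed, take open discs $U\subset L$ and $U'\subset L'$ with centers $p_0$ and $q_0$. Let $g_p\in\Gamma$ be the class of a path in $U$ from $p$ to $p_0$, and $g'_q$ the class of a path in $U'$ from $q_0$ to $q$. Then $(p,q,w)\mapsto g_p\cdot w\cdot g'_q$, with $w$ in the discrete fiber over $(p_0,q_0)$, is a trivialization over $U\times U'$.

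The inclusion $L\times L'\subset S\times S'$ is a homotopy equivalence, so this covering extends to a covering
\[
(\bar s,\bar t):Y\to S\times S'.
\]
Now $s^{-1}(S)=t^{-1}(S')$ is a manifold with boundary whose interior is $s^{-1}(L)$. A lift to a covering space extends from the interior of a manifold to its boundary, as one sees on half-balls. Hence the inclusion $s^{-1}(L)\subset Y$ extends to a continuous lift of $(s,t)$,
\[
\beta:s^{-1}(S)\to Y.
\]
For $z\in\partial S$, the fiber $s^{-1}(z)$ is connected and lies over the single point $(z,h(z))$. So $\beta$ collapses it to one point $b(z)\in Y$. The map $b:\partial S\to Y$ is continuous because $s$ has local sections.

\subsection{The homotopy class associated to a leaf.}

Call a continuous section $c:S\to Y$ of $\bar s$ \emph{admissible} if $c|_{\partial S}=b$, and set
\[
\kappa_L(X)=\{\,\bar t\circ c:S\to S'\ \mid\ c\text{ is admissible}\,\}.
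\]

\begin{lem}\label{lem:class}
The set $\kappa_L(X)$ is exactly one homotopy class of maps rel $\partial S$. Its elements are homotopy equivalences that restrict to the diffeomorphism $h:\partial S\to\partial S'$.
\end{lem}

\begin{proof}
For a contractible open set $U\subset S$, a covering of $U\times S'$ is pulled back from $S'$. Thus $\bar s:Y\to S$ is a fiber bundle. Its fiber over $p\in L$ is a covering of $S'$ whose interior $s^{-1}(p)$ is connected and simply connected. The fiber is therefore the universal cover of $S'$, which is contractible. It follows that $b$ extends to a section $c$, and that any two extensions are homotopic rel $\partial S$.

Conversely, a homotopy rel $\partial S$ from $\bar tc$ to a map $f$ gives a homotopy from $(\id,\bar tc)$ to $(\id,f)$. Its lift to $Y$ starting at $c$ ends at an admissible section, so $f\in\kappa_L(X)$.

By symmetry, $\bar t$ is also a bundle with contractible fibers. So $c$ and $\bar t$ are both homotopy equivalences. Finally, $\bar tb=h$ on $\partial S$.
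\end{proof}

\section{The Picard group of a TSS}

\subsection{Bisections near a point of the zero set.}

\begin{lem}\label{lem:local}
Let $X$ be a bimodule, and let $\varphi$ be a diffeomorphism of $P$ that induces the permutation $h$ of the leaves. At each $z\in Z$ there is exactly one germ of a smooth map $\sigma_z:P\to X$ with $s\sigma_z=\id$ and $t\sigma_z=\varphi$.
\end{lem}

\begin{proof}
Take coordinates $(x,y)$ on a disc around $\varphi(z)$, with $Z=\{x=0\}$. Near the fiber $F=s^{-1}(z)$, define
\[
(x_1,y_1)=(x,y)\circ\varphi\circ s,\qquad(x_2,y_2)=(x,y)\circ t.
\]
Both $x_1$ and $x_2$ vanish exactly on $W$ and to first order. They have the same sign, since $\varphi(s(w))$ and $t(w)$ always lie in the same leaf. Also, $y_1=y_2$ on $W$. Hence there are smooth functions $u,v$ near $F$ with
\[
x_2=e^ux_1,\qquad y_2=y_1+vx_1.
\]
Since $P\setminus Z$ is dense, a local section of $s$ near $z$ covers $\varphi$ if and only if $u$ and $v$ vanish on it. By the implicit function theorem, it now suffices to show that $(u,v):F\to\R^2$ is a diffeomorphism.

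Near $\varphi(z)$, the fields $x\partial_x$ and $x\partial_y$ are of the form $\pi^\sharp\alpha$ with $\alpha$ a $1$-form on $P$. Let $E_1$ and $E_2$ be their complete lifts given by (M2). They annihilate $x_1$ and $y_1$, and
\[
E_1(x_2,y_2)=(x_2,0),\qquad E_2(x_2,y_2)=(0,x_2).
\]
Therefore
\[
E_1(u,v)=(1,0),\qquad E_2(u,v)=(0,e^u)
\]
off $W$, and by continuity on $F$. So $(u,v)|_F$ is a local diffeomorphism taking $E_1$ and $e^{-u}E_2$ to the coordinate fields of $\R^2$. These two fields thus commute on $F$, and they are complete, because $u$ is constant along $E_2$. They generate an action of $\R^2$ on $F$ with open orbits, which is transitive since $F$ is connected. The map $(u,v)$ intertwines this action with translations, so it is bijective.
\end{proof}

\subsection{Global bisections.}

\begin{prop}\label{prop:bisection}
A bimodule $X$ has a bisection covering a diffeomorphism $\varphi$ if and only if $\varphi|_{\bar L}\in\kappa_L(X)$ for every open leaf $L$.
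\end{prop}

\begin{proof}
If $\sigma$ is such a bisection, then $c=\beta\circ\sigma|_{\bar L}$ is admissible and $\bar tc=\varphi|_{\bar L}$.

Conversely, choose for each $L$ an admissible section $c_L$ with $\bar tc_L=\varphi|_{\bar L}$. Since $\varphi$ induces $h$ on the leaves, Lemma \ref{lem:local} applies. Define $\sigma:P\to X$ by
\[
\sigma=c_L\ \text{ on each open leaf }L,\qquad\sigma(z)=\sigma_z(z)\ \text{ for }z\in Z.
\]
On $L$ this is a continuous lift of $(\id,\varphi)$ through a local diffeomorphism, so it is smooth.

It remains to check that $\sigma=\sigma_z$ on a small disc $U$ around $z\in Z$. On $U\cap Z$ this follows from the uniqueness in Lemma \ref{lem:local}. Let $L$ be either of the open leaves adjacent to $z$. On the half-disc $U\cap\bar L$, the maps $\beta\sigma_z$ and $c_L$ both lift $(\id,\varphi)$ to the covering $Y$, and both send $z$ to $b(z)$. So they coincide, and $\sigma_z=\sigma$ on $U\cap L$.
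\end{proof}

\subsection{The Picard group.}

\begin{thm}[Radko--Shlyakhtenko]\label{thm:main}
Let $(P,\pi)$ be a TSS other than a symplectic sphere. Then $\varphi\mapsto\Gamma_{\varphi^{-1}}$ induces an isomorphism $\M(P,\pi)\cong\Pic(P)$.
\end{thm}

\begin{proof}
By Lemma \ref{lem:twist}, this is a homomorphism $D(\pi)\to\Pic(P)$.

Let $X$ be a bimodule. By Lemma \ref{lem:class} and Theorem \ref{thm:DNB}(1), each $\kappa_L(X)$ contains a diffeomorphism. These all agree with $h$ on $Z$, so by Remark \ref{rem:collars} they can be chosen to form a diffeomorphism $\varphi$ of $P$. By Proposition \ref{prop:bisection} and Lemma \ref{lem:twist}(2), $\varphi\in D(\pi)$ and $X\cong\Gamma_\varphi$. Thus the homomorphism is onto.

By the same two results, $\Gamma_\varphi\cong\Gamma$ if and only if $\varphi|_{\bar L}\in\kappa_L(\Gamma)$ for all $L$. Taking $\varphi=\id$, we see that $\kappa_L(\Gamma)$ is the homotopy class of the identity rel $\partial\bar L$. By Theorem \ref{thm:DNB}(2) and Remark \ref{rem:collars}, the kernel therefore consists exactly of the diffeomorphisms isotopic to the identity in $D_0(\pi)$.
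\end{proof}

\begin{rem}
For the symplectic sphere, $\Pic(P)$ is trivial \cite{BW}, whereas $\M(P,\pi)=\Z_2$.

Our $\M(P,\pi)$ is the group of \cite[Definition 5 and Theorem 4]{RS}. The introduction of \cite{RS} also describes $D_0(\pi)$ as fixing a neighborhood of $Z$. That description cannot be taken literally in \eqref{eq:main}, since Hamiltonian flows are trivial in $\Pic(P)$ but can move points arbitrarily close to $Z$.
\end{rem}

\subsection{The static Picard group and the labeled graph.}

Following \cite{RS}, form the graph with a vertex for each open leaf, labeled by its genus, and an edge for each zero curve, labeled by the period of $\xi$. Let $G$ be the group of label-preserving automorphisms of this undirected graph. Consider the permutations of the leaves that induce an element of $G$ and restrict to a $\xi$-preserving diffeomorphism of $Z$. Marking a point on each zero curve identifies the group of these permutations with $\T^n\rtimes G$. Let $\StatPic(P)$ be the group of bimodules with $h=\id$.

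\begin{cor}\label{cor:sequence}
We have $\StatPic(P)\cong\prod_L\M(L)$, and the action on leaves gives an exact sequence
\[
1\to\prod_L\M(L)\to\Pic(P)\to\T^n\rtimes G\to1.
\]
\end{cor}

\begin{proof}
The bimodule $\Gamma_\varphi$ permutes the leaves as $\varphi$ does. So $\StatPic(P)$ corresponds to the kernel of $\M(P,\pi)\to\T^n\rtimes G$, which is $\pi_0(D_0(\pi))=\prod_L\M(L)$.

For surjectivity, orient each open leaf by $\pi$. By the local formula for $\xi$, an inward normal followed by $\xi$ is a positive frame along $\partial\bar L$. An element of $\T^n\rtimes G$ thus gives orientation-preserving diffeomorphisms $\partial\bar L\to\partial\bar{L'}$, where $L$ and $L'$ have the same genus. These extend to diffeomorphisms $\bar L\to\bar{L'}$ by the classification of surfaces. Remark \ref{rem:collars} assembles them into an element of $D(\pi)$.
\end{proof}

Formula (2) of \cite{RS} presents $\T^n$ as a subgroup of $\Pic(P)$. However, a full turn of a zero curve produces a Dehn twist on each side of it, an effect already visible in \cite[Example 4]{RS}; compare also the quotient by a discrete subgroup in the formula of \cite{Vi}. In general the torus is only a subquotient.

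\begin{example}\label{ex:torus}
Let $P$ be a torus cut into two annuli by two zero curves of different periods. Then $G=\Z_2$ and $\prod_L\M(L)=\Z^2$. We show that $\Pic(P)$ has no subgroup $\Z_3^2$, and hence no subgroup $\T^2$.

Identify one of the closed annuli with $[0,1]\times\R/\Z$, so that $\xi$ is constant on each boundary circle. A class of order $3$ is trivial in $G$, so a representative preserves this annulus and rotates both circles. A lift to $[0,1]\times\R$ translates the boundary lines by numbers $a_0$ and $a_1$. The difference $a_1-a_0$ depends only on the class and is additive, so it vanishes. A subgroup $\Z_3^2$ would therefore map into a circle in $\T^2$. It would do so injectively, as $\Z^2$ is torsion-free, and this is impossible.
\end{example}

\subsection{Poisson automorphisms.}

Let $x$ be a function on $P$ vanishing exactly on $Z$ and to first order. The \emph{regularized volume}
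\[
V=\lim_{\delta\to0}\int_{|x|>\delta}\omega
\]
exists and is independent of $x$ \cite{Ra}. For $\varphi\in D(\pi)$, integrating $B_\varphi$ over $\{|x\circ\varphi|>\delta\}$ and letting $\delta\to0$ gives
\begin{equation}\label{eq:volume}
\int_PB_\varphi=(\deg\varphi-1)\,V.
\end{equation}
A Poisson automorphism is \emph{inner} if it is covered by a Lagrangian bisection of $\Gamma$.

\begin{cor}\label{cor:poisson}
The group $\OutPoiss(P)$ embeds in $\Pic(P)$. If $V=0$, it is all of $\Pic(P)$. If $V\neq0$, it is the subgroup of orientation-preserving classes, which has index at most two.
\end{cor}

\begin{proof}
A bisection $\sigma$ covering a Poisson automorphism $\varphi$ is Lagrangian, since $\sigma^*\Omega=-B_\varphi=0$. So the first claim follows from Lemma \ref{lem:twist}(2).

By \eqref{eq:volume}, it remains to show that the class of $\varphi\in D(\pi)$ contains a Poisson automorphism if and only if $\int_PB_\varphi=0$. The condition is necessary, since by \eqref{eq:volume} the integral depends only on the class.

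For sufficiency we use Moser's argument, as in \cite{Ra}. Write $B_\varphi=d\alpha$. We have $J>0$, because $J|_Z=1$ if $Z\ne\emptyset$, and $\int J\omega=\int\omega$ otherwise. Thus
\[
\omega_\tau=\omega+\tau B_\varphi=(1-\tau+\tau J)\,\omega,\qquad0\le\tau\le1,
\]
is the inverse of a TSS with zero set $Z$. The fields $v_\tau$ defined by $\iota_{v_\tau}\omega_\tau=-\alpha$ extend smoothly by zero over $Z$. Their flow $\rho_\tau$ lies in $D_0(\pi)$ and satisfies $\rho_1^*\varphi^*\omega=\omega$. So $\varphi\rho_1$ is a Poisson automorphism in the class of $\varphi$.
\end{proof}

\begin{example}\label{ex:sphere}
On the sphere with height $r\in[-1,1]$ and angle $\theta\in\R/\Z$, let
\[
\omega=\Big(\frac1r+\frac12\Big)\,dr\wedge d\theta,
\]
so that $Z$ is the equator and $V=1$. The reflection $\varphi(r,\theta)=(-r,\theta)$ has $B_\varphi=-dr\wedge d\theta$, which is smooth, so $\varphi\in D(\pi)$. Since $\varphi$ reverses orientation, the bimodule $\Gamma_\varphi$ does not come from a Poisson automorphism. Here $\Pic(P)\cong\T\times\Z_2$ and $\OutPoiss(P)\cong\T$.
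\end{example}

\end{document}
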